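# The classification of arclength null quadrature domains and quasi-exceptional domains in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth planar arclength null quadrature domains, with no assumption on their topology. Apart from the half-plane and the exterior of a disc, each is the complement of a row of convex holes with a common axis of symmetry. The perimeters of the holes and one further positive number form a complete set of invariants, and they can be prescribed freely, subject only to local finiteness. The class contains all quasi-exceptional domains. We deduce the conjecture of Eremenko and Lundberg that quasi-exceptional domains of both their types exist in every genus. We also show that an arclength null quadrature domain need not be quasi-exceptional.

## 1. Introduction

Throughout, $D\subsetneq\mathbb C$ is a domain whose boundary is a properly embedded $C^\infty$ curve, possibly with infinitely many components. Its *holes* are the components of $\mathbb C\setminus D$, and $\nu$ is the inner unit normal.

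A *stream function* is a harmonic function $u\in C^1(\overline D)$ with $\nabla u=\nu$ on $\partial D$. It is unique up to a constant, smooth up to the boundary, and constant on the boundary of each hole. Physically, the holes are steady hollow vortices of the same sign, and their perimeters are their circulations.

The domain is *quasi-exceptional* if it has a positive stream function (a "roof function"). It is *exceptional* if this function can be chosen to vanish on $\partial D$. It is an *arclength null quadrature domain* (ALNQD) if
$$\int_{\partial D}g\,ds=0\quad\text{for all $g$ in the Smirnov class }E^1(D).$$

Sakai [Sa] classified the null quadrature domains for area. Eremenko and Lundberg [EL, Problems 1 and 2] asked for the classification of quasi-exceptional domains and of ALNQDs. The second problem goes back to [KLT].

### Previous results

* Traizet [T1] classified the exceptional domains that are finitely connected, or periodic with finitely connected quotient; see also [KLT]. They are the half-plane, the exterior of a disc, the domain of [HHP], and the vortex rows of [BSS]. He used a correspondence with complete embedded minimal surfaces. The relevant uniqueness theorem for those surfaces, due to Meeks and Wolf [MW] in the periodic case, was recently proved in general by Bi [Bi]. It does not apply when $u$ takes different values on different holes, because the associated minimal graph then has boundary curves in different planes.
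* Eremenko and Lundberg [EL] determined the possible topologies of quasi-exceptional domains that are finitely connected (type I) or periodic with finitely connected quotient (type II). They constructed examples whose Schottky double has genus one, and conjectured that both types exist in every genus.
* Traizet [T2] constructed periodic hollow vortex configurations with small holes, by perturbing nondegenerate point vortex equilibria.
* Khavinson and Lundberg [KL] proved that an ALNQD with finitely many boundary components is quasi-exceptional. They left open whether this holds in general [KL, Question 1], as well as the classification in the multiply connected case.

### New results

**Theorem 1 (structure).** *A domain $D$ is an ALNQD if and only if it has a stream function $u$ with bounded gradient. Every quasi-exceptional domain is of this kind. If such a domain is neither a half-plane nor the exterior of a disc, then after a rigid motion:*

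*(a) every hole is strictly convex and symmetric about $\mathbb R$, and $u$ is even in $y$;*

*(b) $D\cap\mathbb R$ is a nonempty union of bounded intervals, called the gaps;*

*(c) $u=a|y|+o(|z|)$ at infinity, for some $a\in(0,1]$;*

*(d) the upper half of $D$ is parametrized conformally by the upper half-plane $\mathbb H$ through*
$$z=\zeta+\frac i2\int\Big(\frac1f-f\Big)d\zeta,\qquad u=\frac12\operatorname{Im}\int\Big(f+\frac1f\Big)d\zeta, \tag{1.1}$$
*where $f^2$ is a real meromorphic function mapping $\mathbb H$ into itself.*

Call these domains *nontrivial*. They have at least two holes, so the axis is unique. A *marking* is a choice of an orientation of the axis and of one gap.

Number the gaps from left to right by an interval of integers $J$, giving the marked gap the number $0$. If $J$ has a first or last element, an unbounded hole lies beyond that gap. When $j-1,j\in J$, let $L_j$ be the perimeter of the hole between gaps $j-1$ and $j$. Put
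$$r=\frac12\int_{\text{marked gap}}(1+u_x)^2\,dx .$$
Call a triple $(J,(L_j),r)$ *admissible* if $J\ni0$ is an interval of integers, $r$ and all $L_j$ are positive, and $\sum L_j$ diverges along each infinite end of $J$.

**Theorem 2 (classification).** *The map $D\mapsto(J,(L_j),r)$ is a bijection from marked nontrivial ALNQDs, up to rigid motion, onto the admissible triples.*

Let $c_j$ and $c_{j+1}$ be the values of $u$ on the holes to the left and right of gap $j$. Let $G_j\subset\mathbb R$ correspond to that gap under (1.1).

**Theorem 3 (positivity).** *Let $D$ be a nontrivial ALNQD.*

*(a) $D$ is quasi-exceptional if and only if $\inf c_j>-\infty$. Here $c_{j+1}-c_j=\frac12\int_{G_j}(|f|-|f|^{-1})\,d\xi$.*

*(b) Suppose all holes are bounded. Then $\sup L_j<\infty$ if and only if $D$ is quasi-exceptional and $a<1$.*

*(c) There is an ALNQD that is not quasi-exceptional.*

Part (c) answers [KL, Question 1] in the negative. When $a=1$ and there are infinitely many holes, the test for positivity is (a); we do not reduce it to a condition on the $L_j$ alone.

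**Corollary 4.** *(a) For every $n\ge0$, the quasi-exceptional domains with two unbounded and $n$ bounded holes, marked at the first gap, are parametrized bijectively by $(L_1,\dots,L_n,r)\in(0,\infty)^{n+1}$.*

*(b) If $J=\mathbb Z$ and $L_{j+N}=L_j$ for all $j$, then for every $r$ the domain is quasi-exceptional, and $D$ and $u$ are periodic with $N$ holes per period.*

The genus is $n$ in (a) and $N-1$ in (b), so the Eremenko–Lundberg conjecture holds. For $N=1$, part (b) and [T1] show that any infinite array of bounded holes with equal perimeters is one of the rows of [BSS].

### Method

The symmetry comes from Melnikov's identity relating the Cauchy kernel to Menger curvature [Me], in its one-component form (compare [CMPT]). Tolsa and Verdera [TV] used Melnikov's identity to study measures whose Cauchy transform vanishes on their support. We apply a localized version twice. In the physical plane it acts as a monotonicity formula. After a conformal map that turns the holes into slits, it forces the slits to be collinear.

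Formula (1.1) is a Weierstrass representation of the kind used in [MW, Bi]. It leads to staircases like the zigzags of Weber and Wolf [WW], and we compare two staircases by a nodal domain argument.

We write $\zeta=\xi+i\eta$ and $\mathbb D_R=\{|z|<R\}$. A *Pick function* is a holomorphic function on $\mathbb H$ with nonnegative imaginary part. The equivalence in the first sentence of Theorem 1 is proved in Section 8. Until then we work with domains that have a stream function with bounded gradient.

## 2. A localized Melnikov identity

Let $k(z)=y/(2\pi|z|^2)$, so that $\Delta k=\partial_y\delta_0$. For distinct nonzero $z,t$, direct computation gives
$$p(z,t):=k(z)k(t)+\big(k(z)-k(t)\big)k(z-t)=\frac{(\operatorname{Im}z\bar t)^2}{4\pi^2|z|^2|t|^2|z-t|^2}.$$
Thus $p$ is nonnegative and homogeneous of degree $-2$. It vanishes exactly when $0,z,t$ are collinear.

Continuous subharmonic functions $A,B$ have gradients in $L^2_{\rm loc}$, and their Riesz measures have no atoms. Define the distribution
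$$T(A,B)=\partial_x(A_xB_y+A_yB_x)+\partial_y(A_yB_y-A_xB_x).$$
For smooth functions it equals $A_y\Delta B+B_y\Delta A$.

Fix a smooth radial function $\chi$, equal to $1$ on $\mathbb D_1$ and supported in $\mathbb D_2$. If $A,B$ are harmonic near $0$, then $T(A,B)$ vanishes there, so $\langle T(A,B),\chi k\rangle$ is defined.

**Lemma 5.** *Let $A_n,B_n$ be continuous subharmonic functions on $\mathbb C$, each harmonic in some neighbourhood of $0$, converging locally uniformly to $A_\infty,B_\infty$. Put $\alpha_n=\Delta A_n$ and $\beta_n=\Delta B_n$, and define $e_n$ by*
$$\iint_{\mathbb D_1\times\mathbb D_1}p\,d\alpha_n\,d\beta_n=\partial_yA_n(0)\,\partial_yB_n(0)+\langle T(A_n,B_n),\chi k\rangle+e_n .$$
*Then $(e_n)$ is bounded. If $A_\infty,B_\infty$ are harmonic off $\mathbb R$, then $e_n\to-[A_\infty][B_\infty]$, where*
$$[A]=\lim_{y\to0}\frac{A(iy)-A(-iy)}{2y}.$$

*Proof.* We omit the index $n$. Multiply $\alpha,\beta$ by a fixed cutoff that equals $1$ on $\mathbb D_3$ and is supported in $\mathbb D_4$, obtaining $\alpha',\beta'$. Write
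$$A=\tfrac1{2\pi}\log|\cdot|*\alpha'+h,\qquad B=\tfrac1{2\pi}\log|\cdot|*\beta'+g.$$
The functions $h,g$ are harmonic in $\mathbb D_3$. As $n\to\infty$, the measures $\alpha',\beta'$ converge weakly, and $h,g$ converge smoothly on compact subsets of $\mathbb D_3$.

For $\varphi\in C_c^\infty(\mathbb D_2)$ we have
$$\langle T,\varphi\rangle=\iint\big(\varphi(z)-\varphi(t)\big)k(z-t)\,d\alpha'(z)\,d\beta'(t)+\int\varphi g_y\,d\alpha'+\int\varphi h_y\,d\beta'.$$
For smooth $A,B$ this follows from the oddness of $k$. The general case follows by mollification, since the kernel is bounded and continuous off the diagonal, which has measure zero. The formula also holds for $\varphi=\chi k$, because the measures vanish near $0$.

Put $q(z,t)=k(z)k(t)+(\chi k(z)-\chi k(t))k(z-t)$. Using $\int k\,d\alpha'=h_y(0)-A_y(0)$ and its analogue for $B$, we get
$$\begin{aligned}\iint q\,d\alpha'd\beta'={}&A_y(0)B_y(0)+\langle T,\chi k\rangle-h_y(0)g_y(0)\\&-\int k\,(\chi g_y-g_y(0))\,d\alpha'-\int k\,(\chi h_y-h_y(0))\,d\beta'.\end{aligned}$$
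The last two integrands are bounded by $C|y|/|z|$, uniformly in $n$.

On $\mathbb D_1\times\mathbb D_1$ we have $q=p$. Off this set the symmetric function $q$ is bounded. This is clear if $|z|,|t|\ge\frac12$. If $|z|<\frac12$ and $|t|\ge1$, it follows from
$$q=k(z)\big(k(t)-k(t-z)\big)-\chi(t)k(t)\,k(z-t).$$
Hence $(e_n)$ is bounded.

Suppose the limit measures are carried by $\mathbb R$. They have no atoms. So, almost everywhere for these measures, $|y|/|z|$ and the restriction of $q$ to the complement of $\mathbb D_1\times\mathbb D_1$ are continuous and equal to zero. The corresponding integrals tend to $0$. Finally, the potential of a measure on $\mathbb R$ is even in $y$, so $h_y(0)\to[A_\infty]$ and $g_y(0)\to[B_\infty]$. ∎

## 3. Symmetry

### 3.1. First properties

A positive stream function has bounded gradient. This is [EL, Lemma 2], and the argument does not use connectivity. Indeed, $\lambda=|\nabla u|/(u+R)$ satisfies $\Delta\log\lambda=\lambda^2$ where it is positive, and $\lambda\le1/R$ on $\partial D$. Ahlfors' comparison with $2R/(R^2-|z-z_0|^2)$ gives $\lambda(z_0)\le2/R$. Letting $R\to\infty$ gives $|\nabla u|\le 2$.

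From now on $u$ is any stream function with bounded gradient, and $D$ is not a half-plane. The function $F=u_x-iu_y$ is bounded and holomorphic, with $|F|=1$ on $\partial D$. It is not constant, since otherwise $\nu$ would be constant and $D$ a half-plane. The maximum principle, with one exceptional point at $\infty$, gives $|F|<1$ in $D$.

By Hopf's lemma, $u_{\nu\nu}=\partial_\nu|F|<0$ on $\partial D$. The curvature of the boundary of a hole is $-u_{\nu\nu}$, so the holes are strictly convex.

Extend $u$ continuously by a constant on each hole, and put $F=0$ there. Then $u$ is Lipschitz and subharmonic, and $\mu=\Delta u$ is arclength on $\partial D$.

Consider the symmetric matrix field
$$S=\mathbf 1_D\Big(\nabla u\otimes\nabla u+\tfrac12(1-|\nabla u|^2)I\Big).$$
Its rows are curl-free in $D$ because $F^2$ is holomorphic. On $\partial D$ it equals $\nu\otimes\nu$, which annihilates tangent vectors. Hence $S$ is the Hessian of a function $w\in C^{1,1}(\mathbb C)$, an Airy stress function. Almost everywhere,
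$$\Delta w=\mathbf 1_D,\qquad w_{xx}-w_{yy}-2iw_{xy}=F^2. \tag{3.1}$$
In $D$ the eigenvalues of $S$ are $(1\pm|F|^2)/2\in(0,1)$. From (3.1) we get $T(u,u)=\Delta w_y$.

### 3.2. Blow-down

**Lemma 6.** *After a rotation, there are $R_n\to\infty$ and $a\in[0,1]$ such that $u(R_nz)/R_n$ tends locally uniformly to $a|y|$ or to $ay$, and*
$$w(R_nz)/R_n^2\to\tfrac14(1-a^2)x^2+\tfrac14(1+a^2)y^2\quad\text{in }C^1_{\rm loc}.$$

*Proof.* For $z_0\in D$ put $u_n(z)=u(z_0+R_nz)/R_n$ and $w_n(z)=w(z_0+R_nz)/R_n^2$. Choose $R_n\to\infty$ so that these converge to limits $u_\infty,w_\infty$. The limits do not depend on $z_0$. By subharmonicity, $\nabla u_n\to\nabla u_\infty$ in $L^1_{\rm loc}$.

Write $\Delta(\chi k)=\partial_y\delta_0+\rho$. The function $\rho$ is smooth, compactly supported and odd in $y$, and $\int y\rho=1$. We have
$$\langle T(u_n,u_n),\chi k\rangle=-w_{yy}(z_0)+\int\rho\,\partial_yw_n .$$
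Since $u_y^2-w_{yy}=(|F|^2-1)/2$ in $D$, Lemma 5 and the homogeneity of $p$ give
$$\iint_{|z-z_0|,\,|t-z_0|<R_n}p(z-z_0,t-z_0)\,d\mu\,d\mu=\frac{|F(z_0)|^2-1}2+\int\rho\,\partial_yw_n+e_n. \tag{3.2}$$

The right side is bounded. So the integral over $\mathbb C\times\mathbb C$ is finite, and its tails tend to zero. After rescaling, this shows that any two points in the support of $\Delta u_\infty$ are collinear with $0$. Rotate so that this support lies in $\mathbb R$, and use (3.2) in the new coordinates. Lemma 5 gives
$$0\le\frac{|F(z_0)|^2-1}2+\int\rho\,\partial_yw_\infty-[u_\infty]^2\qquad\text{for all }z_0\in D. \tag{3.3}$$

The perimeter measure of $(D-z_0)/R_n$ is $\Delta u_n$. By compactness in $BV$, a subsequence of these sets converges locally in measure to a set $D_\infty$ whose perimeter is carried by $\mathbb R$. The formula for $S$ passes to the limit, and $\nabla u_\infty=0$ off $D_\infty$. There are three cases.

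*Case $D_\infty=\emptyset$.* Then $u_\infty=w_\infty=0$, and (3.3) contradicts $|F|<1$.

*Case $D_\infty$ a half-plane,* say $\{y>0\}$. The function $w_\infty-(y^+)^2/2$ is harmonic and vanishes for $y<0$, so it is zero. By (3.1) and subharmonicity, $u_\infty=y^+$. The last two terms of (3.3) equal $\frac12-\frac14$, so $|F|^2\ge\frac12$ throughout $D$. The maximum principle for $1/F$ then gives $|F|\ge1$, a contradiction.

*Case $D_\infty=\mathbb C$.* The Hessian of $w_\infty$ is bounded and harmonic, hence constant. By (3.1), $\nabla u_\infty$ is constant in each half-plane, and its two values are equal or opposite. If they are opposite, then $u_\infty=a|y|$. If they are equal, then $u_\infty$ is linear, and a further rotation makes it $ay$. In both cases the formula for $S$ gives the stated $w_\infty$. ∎

### 3.3. The slit map

Define the Lipschitz map
$$\zeta(z)=x-w_x+iw_y .$$
By (3.1) it is holomorphic in $D$, with $\zeta'=(1-F^2)/2$. On each hole it equals $x$ plus a constant.

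Let $z-z'=(e_1,e_2)\ne0$, and let $\bar S$ be the mean of $S$ on the segment $[z',z]$. The mixed terms cancel, and
$$\langle\zeta(z)-\zeta(z'),z-z'\rangle=(1-\bar S_{11})e_1^2+\bar S_{22}e_2^2\ge0. \tag{3.4}$$
The inequality is strict if the segment meets $D$. So $\zeta(z)=\zeta(z')$ only when $[z',z]$ is a vertical segment in a hole.

By Lemma 6, $\zeta(R_nz)/R_n\to\frac12(1+a^2)z$ locally uniformly. A degree argument shows that $\zeta$ is onto. Applying (3.4) along rays from $0$ gives $|\zeta(z)-\zeta(0)|\ge R_n/4$ for $|z|\ge R_n$ and large $n$, so $\zeta$ is proper. In the same way, preimages under the rescaled maps converge, locally uniformly, to preimages under the limit map.

Thus $\zeta$ maps $D$ conformally onto $\mathbb C\setminus E$. Here $E$ is a locally finite union of disjoint closed horizontal slits, one for each hole.

The functions
$$A=u+w_x,\qquad B=u-w_x$$
are constant on each hole. They are therefore continuous functions of $\zeta\in\mathbb C$, harmonic off $E$. Put $s=(1+F)/(1-F)$, so that $\operatorname{Re}s>0$. Then (3.1) gives
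$$A_\xi-iA_\eta=s,\qquad B_\xi-iB_\eta=-\frac1s,\qquad \frac{dz}{d\zeta}=1+\frac12\Big(s+\frac1s\Big). \tag{3.5}$$

At a boundary point with $\nu=e^{i\phi}$ we have $s=-i\cot(\phi/2)$. Hence $A_\eta=\cot(\phi/2)$ and $B_\eta=\tan(\phi/2)$. Since $\partial_\nu\eta=\sin\phi$, the upper side of a slit corresponds to $0<\phi<\pi$.

So $A_\eta$ and $B_\eta$ are positive on the upper side of each slit and negative on the lower side. The endpoints of the slits are removable. It follows that $A$ and $B$ are subharmonic on $\mathbb C$, and that their Riesz measures $\alpha,\beta$ both have support exactly $E$.

The product of the first two expressions in (3.5) is constant. Therefore
$$T(A,B)=0 .$$

### 3.4. The slits are collinear

The function $A_\eta$ takes both signs in the connected set $\mathbb C\setminus E$. Choose $\zeta_0$ there with $A_\eta(\zeta_0)=0$.

Apply Lemma 5 to $A(\zeta_0+R_n\zeta)/R_n$ and $B(\zeta_0+R_n\zeta)/R_n$. Their limits are
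$$A_\infty,\ B_\infty=\frac{2u_\infty(\zeta)\pm(1-a^2)\xi}{1+a^2},$$
so $[A_\infty]=[B_\infty]$. We obtain
$$0\le\iint p(\zeta-\zeta_0,t-\zeta_0)\,d\alpha(\zeta)\,d\beta(t)=-[A_\infty]^2 .$$
Hence $u_\infty=a|y|$, and $E$ lies on one line through $\zeta_0$. This line contains a slit, so it is horizontal. Adding a multiple of $y$ to $w$, we may assume $E\subset\mathbb R$.

The bounded harmonic function $\arg s$ equals $-\pi/2$ on the upper sides of the slits and $\pi/2$ on the lower sides. By the maximum principle it is odd in $\eta$, so $s(\bar\zeta)=\overline{s(\zeta)}$. By (3.5), after a vertical translation of $D$, we have $z(\bar\zeta)=\overline{z(\zeta)}$, and $u=(A+B)/2$ is even. Every hole is symmetric because every slit is. This proves Theorem 1(a).

Now $\eta=w_y$ vanishes on $\mathbb R$, and $0\le w_{yy}\le1$, with $w_{yy}>0$ in $D$. Therefore $\zeta$ maps $D\cap\{y>0\}$ onto $\mathbb H$, and
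$$0<\eta\le y\quad\text{there.} \tag{3.6}$$

If $a=0$, the conclusion of Lemma 6 holds in every rotated frame. No hole then contains a ray, since $\zeta$ is proper in the frame where that ray is vertical. So the holes are bounded and have a common axis in every direction. They are concentric discs, so there is only one, and $D$ is the exterior of a disc. From now on $a>0$.

## 4. Profiles

A *profile* is a holomorphic map $f$ from $\mathbb H$ to the open first quadrant with two properties:

* $f^2$ extends to a meromorphic function on $\mathbb C$ that is real on $\mathbb R$;
* for some $\gamma\in[0,\pi/2)$, $f(R\zeta)\to e^{i\gamma}$ locally uniformly in $\mathbb H$ as $R\to\infty$.

The Pick function $f^2$ has simple real zeros and poles, and it increases strictly between poles. These points divide $\mathbb R$ into alternating *slits*, where $f>0$, and *gaps*, where $f/i>0$. In terms of harmonic measure,
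$$\arg f(\zeta)=\tfrac\pi2\,\omega(\zeta,\text{union of the gaps},\mathbb H). \tag{4.1}$$
So there is at least one gap. Since $\gamma<\pi/2$, every gap is bounded.

Put
$$\Phi=\int f\,d\zeta,\qquad\Psi=\int\frac{d\zeta}f,\qquad\theta=\frac i2(\Psi-\Phi),\qquad M=\operatorname{Im}\theta .$$
The Schwarz–Pick lemma for $f^2$ gives $|f'/f|\le1/(2\eta)$. Hence
$$|f(\zeta)/f(iR)|^{\pm1}\le2\sqrt{R/\eta}\qquad(|\zeta|\le R). \tag{4.2}$$
It follows that $\Phi$ and $\Psi$ are continuous on $\overline{\mathbb H}$. Moreover, if profiles converge locally uniformly in $\mathbb H$ to a zero-free function, then their primitives $\Phi,\Psi$, normalized at a point, converge locally uniformly on $\overline{\mathbb H}$. Applied to $f(R\zeta)$, this gives
$$\Phi=e^{i\gamma}\zeta+o(|\zeta|),\qquad\Psi=e^{-i\gamma}\zeta+o(|\zeta|)\qquad\text{in }\overline{\mathbb H}. \tag{4.3}$$

The function $M$ is constant on each gap. On a slit $M'=(1/f-f)/2$, so $M$ is strictly concave there.

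If a slit is unbounded, reflection and normality show that $f\to e^{i\gamma}$ along it. Thus $\gamma=0$, $f$ tends monotonically to $1$, and $M$ increases strictly towards the infinite end of the slit.

Call $f$ *balanced* if
$$\int_If\,d\xi=\int_I\frac{d\xi}{f}\quad\text{for every bounded slit } I.$$
Equivalently, $M$ has the same value on all gaps, and we take this value to be $0$. Then $M>0$ on the slits. By (4.3) and the Phragmén–Lindelöf principle, $\theta$ is a Pick function.

**Proposition 7.** *Formula (1.1) gives a bijection between balanced profiles and nontrivial domains with axis $\mathbb R$, both up to real translation. Slits correspond to holes and gaps to gaps. If $I_j$ is the slit between $G_{j-1}$ and $G_j$, then*
$$L_j=2\int_{I_j}f\,d\xi,\qquad r=\int_{G_0}|f|\,d\xi,\qquad u=\frac{\cos\gamma}{1+\sin\gamma}\,|y|+o(|z|).$$

*Proof.* Given $D$, put $f=is$ on $\mathbb H$. By Section 3, $f^2$ is a Pick function, real and analytic on $\mathbb R$ off a discrete set. It is therefore meromorphic in $\mathbb C$. Formula (3.5) becomes (1.1).

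By (3.6), $\theta=z-\zeta$ is a Pick function, and it is real on the gaps. So $\theta'(R\zeta)$ tends to a constant as $R\to\infty$. The formula for $A_\infty$ shows that $f(R_n\zeta)\to e^{i\gamma}$, where $\sin\gamma=(1-a^2)/(1+a^2)<1$. Hence the constant is $\sin\gamma$.

The only root of $\frac i2(1/f-f)=\sin\gamma$ in the closed quadrant is $e^{i\gamma}$. Thus $f(R\zeta)\to e^{i\gamma}$ as $R\to\infty$, and $f$ is a balanced profile.

Conversely, let $f$ be a balanced profile and put $z=\zeta+\theta$. Since $\operatorname{Re}z'>1$, this map is injective and proper on $\overline{\mathbb H}$. It maps $\mathbb H$ onto the region above a graph, whose height $M$ vanishes exactly on the closed gaps. Let $D$ be the union of this region, its mirror image, and the images of the open gaps.

For $u$ as in (1.1) we find $u_x-iu_y=(f-i)/(f+i)$. This function is bounded by $1$. It is real on the gaps, so the even extension of $u$ is harmonic. On a slit it has modulus $1$, while $u$ is constant and $u_y>0$. Hence $\nabla u=\nu$.

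At an endpoint $b$ of a slit, $z$ and $(f-i)/(f+i)$ are holomorphic functions of $\sqrt{\zeta-b}$, and $z$ has nonzero derivative in this variable. So $\partial D$ is analytic and $u$ is a stream function.

The two constructions are inverse to each other because $d\zeta/dz=(1-F^2)/2$ in both. On a slit, $|dz|=\frac12(f+1/f)\,d\xi$. On a gap, $\frac12(1+u_x)^2dx=|f|\,d\xi$. These identities and (4.3) give the stated formulas. ∎

This proves Theorem 1(b)–(d).

## 5. Uniqueness

Let $f$ be a profile. Since $\operatorname{Re}f+\operatorname{Im}f>0$, the map $\Phi$ is injective on $\overline{\mathbb H}$, and it is proper by (4.3). It sends slits to horizontal segments or rays (*treads*) and gaps to vertical segments (*risers*). Thus
$$\Omega:=\Phi(\mathbb H)=\{y>Y(x)\},$$
where $Y:\mathbb R\to\mathbb R$ is a nondecreasing right-continuous step function. In this section $z=x+iy$ is the coordinate in the plane of $\Omega$.

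The jump set $Z$ of $Y$ is locally finite, and $Y(x)=x\tan\gamma+o(|x|)$. For balanced $f$, the bounded treads have lengths $L_j/2$ and the marked riser has height $r$. In particular, the triple of a domain is admissible.

Put $v=\operatorname{Im}\Phi^{-1}$ in $\Omega$ and $v=0$ elsewhere. Then $v_y=\operatorname{Re}(1/f)>0$ in $\Omega$. On a tread $\Phi(I)$,
$$\int_{\Phi(I)}v_y^2\,dx=\int_I\frac{d\xi}f . \tag{5.1}$$

**Proposition 8.** *Let $f,\tilde f$ be profiles whose staircases have the same jump set $Z$, and the same integral (5.1) over each pair of corresponding bounded treads. Then:*

*(i) $\tilde Y-Y$ is monotone;*

*(ii) if the two jumps at one point of $Z$ are equal, then $f$ and $\tilde f$ differ by a real translation of $\zeta$.*

*Proof.* The hypotheses are unchanged if either staircase is translated vertically. Note also that if $v=\tilde v$ on an open subset of the connected set $\Omega\cap\tilde\Omega$, then $\Omega=\tilde\Omega$ and $v\equiv\tilde v$.

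**Step 1. For each component $N$ of $\{v>\tilde v\}$, the set $N\setminus\tilde\Omega$ is unbounded.**

Suppose it is bounded. Let $W=\big((v-\tilde v)\mathbf 1_N\big)\circ\Phi$. Then $0\le W\le\eta$, and $W$ is subharmonic in $\mathbb H$ outside a bounded set. So for large $R$ the function
$$W_1=\big(W-R^2\eta/|\zeta|^2\big)^+$$
vanishes in $\mathbb D_R\cap\mathbb H$ and is subharmonic in $\mathbb H$.

By (4.3), $W_1=o(|\zeta|)$ on the ray $\arg\zeta=(\pi+\tilde\gamma-\gamma)/2$. This ray cuts $\mathbb H$ into two sectors of opening less than $\pi$. Phragmén–Lindelöf in each sector shows that $W_1-\varepsilon\eta$ is bounded above for every $\varepsilon>0$. It vanishes on $\mathbb R$, so it is nonpositive. Hence $W_1=0$, and $v-\tilde v\to0$ at infinity in $N$.

The set $\Omega\setminus\tilde\Omega$ is a union of rectangles or half-strips between corresponding treads. So $N\setminus\tilde\Omega$ is a finite union of bounded rectangles. Let $t$ be the largest of their heights, with $t=0$ if there are none.

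Put $v^*(z)=\tilde v(z+it)$. This function is harmonic in $N$, because $N+it\subset\tilde\Omega$. Also $v^*\ge\tilde v$ everywhere, and $\tilde v=v$ on $\partial N$. The maximum principle gives $v^*\ge v$ in $N$. In particular $t>0$.

The base of a rectangle of height $t$ is a bounded tread for both $v$ and $v^*$. If $v^*\not\equiv v$, Hopf's lemma gives $v^*_y>v_y>0$ along it, which contradicts the equality of the integrals (5.1). If $v^*\equiv v$, then $\tilde Y=Y+t$ and $N=\Omega$, so $N\setminus\tilde\Omega$ is unbounded. This proves Step 1. The same statement holds with the two profiles exchanged.

**Step 2. There is at most one change of sign.**

Say that a component $N$ of $\{v\ne\tilde v\}$ *stands on* $x\notin Z$ if it contains an open vertical segment with lower endpoint $(x,\min(Y,\tilde Y)(x))$. By Step 1, each component stands on an unbounded set of points at which $Y\ne\tilde Y$.

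Two distinct components cannot stand on interlacing pairs of points, since the corresponding crosscuts of the Jordan domain $\Omega\cup\tilde\Omega$ would meet. So at most one component stands on points tending to $+\infty$, and at most one on points tending to $-\infty$.

Hence there are at most two components. If there are two, all points on which one stands lie to the left of all points on which the other stands. In that case $Y\ne\tilde Y$ arbitrarily far out in both directions.

In particular $\tilde Y-Y$ changes sign at most once. This remains true after adding any constant, which proves (i).

**Step 3. Proof of (ii).**

Translate vertically so that the two equal risers coincide. The two adjacent treads are then common to both staircases. Suppose $v\not\equiv\tilde v$.

On a bounded common tread, $v_y-\tilde v_y$ takes both signs. Otherwise (5.1) would force it to vanish there, and uniqueness for the Cauchy problem would give $v\equiv\tilde v$. Wherever it is nonzero, a component of $\{v\ne\tilde v\}$ of the same sign stands on that point.

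* If both adjacent treads are bounded, there are at least two changes of sign, contrary to Step 2.
* If exactly one is bounded, there are two components although $Y=\tilde Y$ on a half-line, again contrary to Step 2.
* If neither is bounded, then $Y=\tilde Y$, and by Step 1 there is no component at all.

Hence $v\equiv\tilde v$, and $\Phi^{-1}-\tilde\Phi^{-1}$ is a real constant. ∎

For a balanced profile, the integral (5.1) equals the length of the tread. Proposition 8(ii) therefore proves injectivity in Theorem 2.

## 6. Existence

On a gap, $|f|$ decreases from $\infty$ to $0$. Normalize a marked balanced profile by $0\in G_0$, $f(0)=i$ and $\Phi(0)=\Psi(0)=0$. Then $\theta(0)=0$ and $\theta'(0)=1$.

**Lemma 9 (compactness).** *Let $f_k$ be normalized balanced profiles with triples $(J_k,(L_{k,j}),r_k)$. Suppose that $J_k\subset J_{k+1}$, $\bigcup J_k=J$, $L_{k,j}\to L_j$ for each $j$, and $r_k\to r$, where $(J,(L_j),r)$ is admissible. Then $f_k$ converges to a normalized balanced profile with this triple.*

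*Proof.* By uniqueness it suffices to find such a limit along a subsequence.

The Pick function $-1/\theta_k$ has a pole at $0$ with principal part $-1/\zeta$. So $1/\zeta-1/\theta_k$ is a Pick function, and $|\theta_k|\le|\zeta|^2/\eta$. Since $\theta_k'=\frac i2(1/f_k-f_k)$, both $f_k$ and $1/f_k$ are locally bounded in $\mathbb H$.

Pass to a subsequence with $f_k\to f$. By (4.2), $\Phi_k,\Psi_k,\theta_k$ converge locally uniformly on $\overline{\mathbb H}$. We may also assume that the endpoints of each gap $G_{k,j}$ converge in $[-\infty,\infty]$. Let $G_j$ be the closed limit interval. We use three facts.

1. Only boundedly many gaps meet a given compact set. Indeed, $\operatorname{Re}\Phi_k$ is bounded there, and $\sum L_j$ diverges along each infinite end. So (4.1) holds for $f$ with the intervals $G_j$.
2. The slit $I_{k,j}$ has length at most $L_{k,j}/2$, because $f_k+1/f_k\ge2$ on it.
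3. This slit cannot shrink to a finite point, because $\Phi_k$ increases by $L_{k,j}/2$ across it.

Let $c=\lim_{\eta\to\infty}\theta(i\eta)/(i\eta)$. Then $0\le c\le1$. Suppose $c=1$. The Pick function $1/\zeta-1/\theta$ is then $o(1/\eta)$ on the imaginary axis, so it vanishes. Hence $f\equiv i$ and $\Phi=i\zeta$, and $G_0$ has finite length $r$. By fact 3, the next slit has a nondegenerate limit. This contradicts (4.1), since $\arg f\equiv\pi/2$.

So $c<1$. As in Proposition 7, $f(R\zeta)\to e^{i\gamma}$ with $\sin\gamma=c$. By (4.1), no $G_j$ contains a half-line. By fact 2 and induction on $|j|$, all the $G_j$ have finite endpoints.

The interval $G_0$ is nondegenerate because $r>0$. Thus (4.1) shows that $f$ is a profile, whose gaps are the interiors of the nondegenerate $G_j$.

In the limit, $M\ge0$ and $M=0$ on every $G_j$. If some $G_j$ were a point, it would be interior to a slit of $f$, on which $M$ is strictly concave. This is impossible. So no gap degenerates, and convergence of the primitives shows that $f$ is balanced and has the required triple. ∎

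We now prove surjectivity in Theorem 2. By (4.1), the profiles with exactly $n+1$ gaps $(b_j,a_j)$ are
$$f(\zeta)=\prod_{j=0}^n\Big(\frac{\zeta-a_j}{\zeta-b_j}\Big)^{1/2}. \tag{6.1}$$

**One balanced profile for each $n$.** Give the $n$ bounded slits length $1$. Let the gap lengths $d=(d_0,\dots,d_n)$ range over the simplex $d_j\ge0$, $\sum d_j=1$. Let $m_j$ be the value of $M$ on $[b_j,a_j]$, and let $m=\min m_j$. By (4.2), the numbers $m_j-m$ depend continuously on $d$.

If $d_j=0$, the point $a_j=b_j$ is interior to a slit. On that slit $M$ is strictly concave, and if the slit is unbounded, $M$ increases strictly towards infinity. Hence
$$d_j=0\ \Longrightarrow\ m_j>m. \tag{6.2}$$

Put $\lambda=\sum_j(m_j-m)$. By Brouwer's theorem, the map $d_j\mapsto(d_j+m_j-m)/(1+\lambda)$ has a fixed point. There $m_j-m=\lambda d_j$ for all $j$.

Choose $j$ with $m_j=m$. Then $d_j>0$ by (6.2), so $\lambda=0$. Thus all $m_j$ are equal, and by (6.2) all $d_j$ are positive. This profile is balanced and has $n+1$ gaps.

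**All finite triples.** Fix $J$ with $n+1$ elements. Up to translation, the profiles (6.1) are parametrized by the $2n+1$ lengths of their gaps and bounded slits. Consider the map
$$f\longmapsto\Big(\big(2\textstyle\int_{I_j}f\big)_j,\ \big(2\int_{I_j}1/f\big)_j,\ \int_{G_0}|f|\Big)\in\mathbb R^{2n+1}.$$
It is continuous, and it is injective by Proposition 8(ii). By invariance of domain its image is open.

So the set of $(L,r)\in(0,\infty)^{n+1}$ for which $(L,L,r)$ lies in the image is open. It is closed by Lemma 9, and we have just shown that it is nonempty. It is therefore all of $(0,\infty)^{n+1}$.

**Infinite triples.** Exhaust $J$ by finite intervals and apply Lemma 9. This completes the proof of Theorem 2. ∎

## 7. Positivity and periodicity

*Proof of Theorem 3(a).* The formula for $c_{j+1}-c_j$ follows from (1.1). Since $F=(f-i)/(f+i)$, we have $u_y>0$ in the upper half of $D$, and $u_x$ decreases along each gap. Hence $\inf u=\inf c_j$. ∎

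*Proof of Theorem 3(b).* By the Herglotz representation, $M_1=M-\eta\sin\gamma$ is the Poisson integral of $M|_{\mathbb R}$. So it is positive, and
$$|\theta'-\sin\gamma|=|\nabla M_1|\le M_1/\eta .$$
The even extension of $M$ is nonnegative, harmonic across the slits and zero on the closed gaps. It is therefore subharmonic in $\mathbb C$.

Put $X=\frac12(e^{-i\gamma}\Phi+e^{i\gamma}\Psi)-\zeta$. Then
$$\theta'-\sin\gamma=\frac{(f-e^{i\gamma})(f+e^{-i\gamma})}{2if},\qquad X'=\frac{(f-e^{i\gamma})^2}{2e^{i\gamma}f}.$$
Because $\gamma<\pi/2$, we have $|f+e^{-i\gamma}|\ge c(1+|f|)$ on the quadrant. Hence
$$|f-e^{i\gamma}|\le CM_1/\eta,\qquad|X'|\le C(M_1/\eta)^2. \tag{7.1}$$
Up to an additive constant, $\operatorname{Im}X$ equals
$$\psi:=(u-\eta\cos\gamma)\cos\gamma+M_1\sin\gamma .$$

Suppose $L_j\le L$ for all $j$. Then $M\le L/4$ on $\mathbb R$, so $M_1\le L/4$. If $\gamma=0$, then $M$ is a bounded nonconstant subharmonic function on $\mathbb C$, which is impossible. So $\gamma>0$, that is, $a<1$.

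By (7.1), $|X'|\le C/\eta^2$, so $X$ is bounded for $\eta\ge1$. On the line $y=L+2$ we have $1\le\eta\le L+2$, because $y=(1+\sin\gamma)\eta+M_1$. Hence $u$ is bounded on that line. Being Lipschitz, it is bounded on $\mathbb R$. By part (a), $D$ is quasi-exceptional.

Conversely, suppose $u>0$ and $\gamma>0$. The Herglotz representation and (4.3) give $u\ge\eta\cos\gamma$. So $\psi\ge M_1\sin\gamma>0$, and (7.1) gives $|\nabla(1/\psi)|\le C/\eta^2$. Hence there is a constant $\kappa\ge0$ with
$$|1/\psi-\kappa|\le C/\eta\quad\text{in }\mathbb H .$$
Since $\psi(i\eta)=o(\eta)$, we must have $\kappa>0$. Thus $\psi$ and $M_1$ are bounded in some half-plane $\eta\ge\eta_0$.

Phragmén–Lindelöf in the strip $|\eta|\le\eta_0$ now shows that $M$ is bounded on $\mathbb R$. So the holes have bounded heights.

Also, by (7.1), $\arg f\ge\gamma/2$ on some horizontal line. By (4.1), this bounds the lengths of the slits, which are the widths of the holes. Since the holes are convex, their perimeters are bounded. ∎

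*Proof of Theorem 3(c).* Take $J=\mathbb Z$ and $r=1$ throughout. We have
$$\sin\gamma=M(i)-\frac1\pi\int_{\mathbb R}\frac{M(t)}{1+t^2}\,dt=\inf_{\eta>0}\frac{M(i\eta)}\eta . \tag{7.2}$$
By Lemma 9 and the first equality, $\sin\gamma$ is continuous under uniformly bounded pointwise convergence of the sequence $(L_j)$.

Start from $L_j\equiv1$, for which $\sin\gamma=:2\delta>0$ by part (b). For $k=2,3,\dots$, change one entry $L_{j_k}$ from $1$ to $k$. By continuity we can choose $j_k>j_{k-1}$ so large that $\sin\gamma>\delta$ still holds.

The limiting sequence is unbounded. By Lemma 9 and the second equality in (7.2), its domain has $\sin\gamma\ge\delta$, so $a<1$. By part (b), this domain is not quasi-exceptional. ∎

*Proof of Corollary 4.* Part (a) follows from Theorems 2 and 3(a).

For (b), put $\sigma=\frac12(L_1+\dots+L_N)$. By Proposition 8(i), $Y(x+\sigma)-Y(x)$ is monotone. Since $Y(x)=x\tan\gamma+o(|x|)$, its limits at $\pm\infty$ both equal $\sigma\tan\gamma$. So it is constant.

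Proposition 8(ii) shows that $f$ has a real period that shifts the gaps by $N$. By (1.1), $D$ is periodic and $u$ changes by a constant over a period. That constant is zero by Theorem 1(c). Theorem 3(a) finishes the proof. ∎

## 8. The quadrature identity

It remains to prove the first sentence of Theorem 1.

Recall that a holomorphic function $g$ lies in $E^1(D)$ if $\int|g||dz|$ is bounded along some sequence of null-homologous cycles exhausting $D$. The boundary values of $E^1(D)$ are exactly the functions $g\in L^1(\partial D)$ with
$$\int_{\partial D}\frac{g(z)\,dz}{z-t}=0\qquad\text{for all }t\notin\overline D. \tag{8.1}$$
For bounded finitely connected domains this is the theorem of Smirnov and Havinson–Tumarkin (see [KL, §2]). It extends to our setting as follows.

If $g\in E^1(D)$, take a weak limit of the measures $g\,dz$ on the cycles. It is a finite measure on $\partial D$ whose Cauchy integral is $g$ in $D$ and $0$ off $\overline D$. By the local F. and M. Riesz theorem and the jump formula, this measure is $g\,dz$.

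Conversely, let $g$ satisfy (8.1), and let $G$ be its Cauchy integral. Since $\int_{\mathbb D_R}|z-t|^{-1}dA(z)\le2\pi R$, the integrals of $|G|$ are bounded over suitable circles $|z|=R_k\to\infty$ transverse to $\partial D$. The finitely connected theorem, applied in $D\cap\mathbb D_{R_k}$, then gives $G\in E^1(D)$ with boundary values $g$.

Orient $\partial D$ with $D$ on the left, so that $ds=i\bar\nu\,dz$.

**An ALNQD has a stream function with bounded gradient.** By (8.1) and the Hahn–Banach theorem, $\bar\nu$ lies in the weak-\* closed span, in $L^\infty(\partial D)$, of the functions $1/(z-t)$ with $t\notin\overline D$.

By the maximum principle, $H^\infty(D)$ embeds isometrically in $L^\infty(\partial D)$. Its unit ball is weak-\* closed by Montel's theorem, so the whole subspace is weak-\* closed by the Krein–Šmulian theorem.

Hence $\bar\nu$ is the boundary value of some $F\in H^\infty(D)$. This function is continuous on $\overline D$ because $\nu$ is continuous. The form $F\,dz=-i\,ds$ is purely imaginary on $\partial D$. So $u=\operatorname{Re}\int F\,dz$ is single-valued, and it is a stream function with bounded gradient.

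**A domain with such a stream function is an ALNQD.** We use a theorem of Vitushkin [Ga, Ch. VIII]. Suppose that all but countably many boundary points of a compact set lie on boundaries of complementary components. Then every function continuous on the set and holomorphic in its interior is a uniform limit of rational functions with poles off the set.

After a Möbius map this applies to $\overline D\cup\{\infty\}$. So if $g$ satisfies (8.1), then
$$\int_{\partial D}gh\,dz=0$$
for every $h$ that is continuous on $\overline D$, holomorphic in $D$, and tends to $0$ at infinity. We must show that the same holds for $h=F$.

For the exterior of a disc, $F$ itself tends to $0$. For the upper half-plane, take $h=F\cdot iR/(z+iR)$ and let $R\to\infty$.

For a nontrivial domain take $h=F\cdot(h_R\circ\zeta)$, where
$$h_R(\zeta)=\tanh\Big(\frac14\int_{E\cap[R,2R]}\frac{dt}{t-\zeta}\Big).$$
The argument of $\tanh$ has imaginary part in $[-\pi/4,\pi/4]$, so $|h_R|\le1$. The function $h_R\circ\zeta$ extends continuously from $D$ to $\overline D$ and vanishes at infinity.

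By (4.1), the indicator of $E/R$ tends weak-\* to the constant $1-2\gamma/\pi>0$. So $h_R$ tends pointwise to a nonzero constant as $R\to\infty$. Dominated convergence gives
$$\int_{\partial D}g\,ds=i\int_{\partial D}gF\,dz=0 .$$
This completes the proof of Theorem 1. ∎

## References

[BSS] G. R. Baker, P. G. Saffman, J. S. Sheffield, *Structure of a linear array of hollow vortices of finite cross-section*, J. Fluid Mech. 74 (1976).

[Bi] Y. Bi, *Minimal surfaces with density two at infinity*, arXiv:2611.08212.

[CMPT] V. Chousionis, J. Mateu, L. Prat, X. Tolsa, *Calderón–Zygmund kernels and rectifiability in the plane*, Adv. Math. 231 (2012).

[EL] A. Eremenko, E. Lundberg, *Quasi-exceptional domains*, Pacific J. Math. 276 (2015); numbering as in the first version of arXiv:1405.7754.

[Ga] T. W. Gamelin, *Uniform Algebras*, Prentice-Hall, 1969.

[HHP] L. Hauswirth, F. Hélein, F. Pacard, *On an overdetermined elliptic problem*, Pacific J. Math. 250 (2011).

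[KL] D. Khavinson, E. Lundberg, *A note on arclength null quadrature domains*, arXiv:2005.09822.

[KLT] D. Khavinson, E. Lundberg, R. Teodorescu, *An overdetermined problem in potential theory*, Pacific J. Math. 265 (2013).

[Me] M. S. Melnikov, *Analytic capacity: discrete approach and curvature of measure*, Sb. Math. 186 (1995).

[MW] W. H. Meeks III, M. Wolf, *Minimal surfaces with the area growth of two planes: the case of infinite symmetry*, J. Amer. Math. Soc. 20 (2007).

[Sa] M. Sakai, *Null quadrature domains*, J. Analyse Math. 40 (1981).

[T1] M. Traizet, *Classification of the solutions to an overdetermined elliptic problem in the plane*, Geom. Funct. Anal. 24 (2014).

[T2] M. Traizet, *Hollow vortices and minimal surfaces*, arXiv:1407.5308.

[TV] X. Tolsa, J. Verdera, *May the Cauchy transform of a non-trivial finite measure vanish on the support of the measure?*, Ann. Acad. Sci. Fenn. Math. 31 (2006).

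[WW] M. Weber, M. Wolf, *Minimal surfaces of least total curvature and moduli spaces of plane polygonal arcs*, Geom. Funct. Anal. 8 (1998).
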